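\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\CBB}{\mathrm{CBB}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thmtitle}{}
\swapnumbers
\newtheorem{innerthm}{\thmtitle}[section]
\newenvironment{thm}[1]{\renewcommand{\thmtitle}{#1}\begin{innerthm}}{\end{innerthm}}
\newcommand{\parit}[1]{\medskip\noindent\textit{#1}}
\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\qeds}{\qed\medskip}

\begin{document}

\title{Toyoda's theorem for many points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an $n$-point metric space with the four-point $\CAT(0)$ comparison has $n^{\theta(\eps)}$ points that embed into a length $\CAT(0)$ space with distortion $1+\eps$; for a typical space one can take all the points.
We also show that the metric Ramsey problem for Alexandrov spaces has a phase transition at distortion $\sqrt2$.
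\end{abstract}

\section{Introduction}

A metric space satisfies the \emph{$\CAT(0)$ comparison} if each quadruple of its points is isometric to a quadruple in a length $\CAT(0)$ space; see \cite{LP21} for an equivalent definition via model triangles.
A map $f\colon P\to X$ has \emph{distortion at most $D$} if there is $a>0$ such that
\[a\cdot|x-y|_P\le|f(x)-f(y)|_X\le D\cdot a\cdot|x-y|_P\]
for all $x,y\in P$.
By a \emph{$\CAT(0)$ polyhedron} we mean a finite Euclidean polyhedral complex with $\CAT(0)$ length metric.

Mikhael Gromov \cite{Gromov} asked which finite metric spaces lie in length $\CAT(0)$ spaces.
Tetsu Toyoda \cite{Toyoda} proved that the comparison is sufficient for 5 points.
Nina Lebedeva and Anton Petrunin \cite{LP21} gave another proof, which produces a subcomplex of a 4-simplex.

For more points the comparison is not sufficient.
There is a counterexample with 6 points \cite{AKP}, and the existence of an isometric embedding is algorithmically undecidable \cite{LP26}.
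Allowing bounded distortion does not help.
Indeed, the square root of any metric satisfies the comparison, since 4-point metrics embed into $\ell_1$, and the square root of $\ell_1$ embeds into Hilbert space.
On the other hand, Alexandros Eskenazis, Manor Mendel, and Assaf Naor \cite{EMN} found a metric space with no coarse embedding into a length $\CAT(0)$ space.

We show that, up to an arbitrarily small error, all obstructions that involve more than four points disappear on a subset of polynomial size.

\begin{thm}{Main theorem}\label{thm:main}
There is $c>0$ with the following property.
Let $0<\eps\le1$, $D\ge1$, and let $P$ be an $n$-point metric space.
Suppose that each 4-point subset of $P$ embeds into a length $\CAT(0)$ space with distortion at most $D$.
Then some subset of $P$ with at least $n^{c\cdot\eps^3}$ points embeds into a $\CAT(0)$ polyhedron with distortion at most $(1+\eps)\cdot D$.
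\end{thm}

The case $D=1$ is the $\CAT(0)$ comparison, and for $D=\sqrt2$ the conclusion holds for all metric spaces.
For every $D$ between these values the distortion is optimal, up to the factor $1+\eps$; see \ref{prop:sharp}.
The Euclidean analog of the theorem is false, even if 4 is replaced by any other number; see the last section.

Denote by $R(n,D)$ the largest $m$ such that every $n$-point metric space has $m$ points that embed into a length $\CAT(0)$ space with distortion at most $D$.

\begin{thm}{Corollary}\label{cor:phase}
If $1<D<\sqrt2$, then $R(n,D)$ has order $\ln n$.
If $D>\sqrt2$, then $R(n,D)\ge n^\theta$ for some $\theta=\theta(D)>0$.
\end{thm}

The same problem for Hilbert space was introduced by Jean Bourgain, Tadeusz Figiel, and Vitali Milman \cite{BFM}.
Yair Bartal, Nathan Linial, Manor Mendel, and Assaf Naor \cite{BLMN} proved that in that case the transition happens at $D=2$.
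Upper bounds for $\CAT(0)$ subsets of the Hamming cube were obtained by Miltiadis Karamanlis and Cosmas Kravaris \cite{KK}.

For most spaces there is no need to pass to a subset.
Let $K_n\subset[0,1]^{\binom n2}$ be the set of tables of squared distances for all pseudometrics on $\{1,\dots,n\}$ that satisfy the $\CAT(0)$ comparison and have diameter at most 1.

\begin{thm}{Theorem}\label{thm:typical}
Choose a table in $K_n$ uniformly at random.
If $n$ is large, then, with probability at least $1-\frac1n$, the corresponding space embeds into a $\CAT(0)$ polyhedron with distortion at most $1+n^{-1/200}$.
\end{thm}

Both theorems rest on a coincidence of two thresholds.
The comparison forbids a quadrangle with both diagonals more than $\sqrt2$ times longer than all its sides; at the same time, \emph{every} metric with distances in $[1,\sqrt2]$ can be realized in a $\CAT(0)$ polyhedron.
A counting argument in the spirit of \cite{EH,APS} turns the first fact into a large subset to which the second almost applies.
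To treat all scales at once, we follow the scheme of \cite{BLMN}.
The proof of \ref{thm:typical} adapts the entropy method that Gady Kozma, Tom Meyerovitch, Ron Peled, and Wojciech Samotij \cite{KMPS} developed for the polytope of all metrics.

Versions for nonnegative curvature are proved in the last section.

\section{Narrow spaces}

Let us call a finite metric space \emph{narrow} if, for some $r>0$, all distances between its distinct points lie in $[r,\sqrt2\cdot r]$.
Note that any symmetric table with values in this interval defines a metric.

\begin{thm}{Proposition}\label{prop:narrow}
Any narrow space $Q$ admits a distance-preserving map into a $\CAT(0)$ polyhedron.
\end{thm}

\parit{Proof.}
Given a graph $\Gamma$ with vertex set $Q$, let $X_\Gamma\subset[0,1]^Q$ be the set of points whose support is a clique of $\Gamma$.
It is a star-shaped cubical complex; equip it with the induced length metric.

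Vertices of $X_\Gamma$ are the indicators of cliques.
The edges at the indicator of $S$ decrease a coordinate in $S$, or increase a coordinate adjacent to all of $S$.
Several such edges span a cube if and only if the increased coordinates are pairwise adjacent.
Therefore all links are flag, and $X_\Gamma$ is $\CAT(0)$ by Gromov's criterion and the Cartan--Hadamard theorem \cite[II.5.20, II.4.1]{BH}.

Let $e_x\in X_\Gamma$ be the basis vector of $x\in Q$.
If $x$ is adjacent to $y$, then $|e_x-e_y|_{X_\Gamma}=\sqrt2$.
If $x\ne y$ are not adjacent, then on each cube one of the coordinates $u_x$, $u_y$ vanishes.
Hence $u_x-u_y$ is 1-Lipschitz on $X_\Gamma$, the path through the origin is shortest, and $|e_x-e_y|_{X_\Gamma}=2$.

Rescale $Q$ so that its squared distances lie in $[2,4]$.
For $t\in[2,4]$, let $\Gamma_t$ be the graph that joins $x$ and $y$ if $|x-y|_Q^2\le t$.
Then
\[|x-y|_Q^2=\tfrac12\cdot\int_2^4|e_x-e_y|_{X_{\Gamma_t}}^2\,dt.\]
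There are only finitely many different graphs $\Gamma_t$.
So the formula describes a distance-preserving map into a finite product of rescaled complexes $X_\Gamma$.
\qeds

\parbf{Cascades.}
Let $\mu\ge\sqrt2$ and $\delta>0$.
We define \emph{$(\mu,\delta)$-cascades} recursively.
A one-point space is a cascade.
A finite metric space $Q$ is a cascade if it can be partitioned into $k\ge2$ cascades $Q_1,\dots,Q_k$ such that, for some $r>0$, each $Q_i$ has diameter at most $\delta\cdot r$, and the distances between points of different parts lie in $[r,\mu\cdot r]$.

\begin{thm}{Lemma}\label{lem:cascade}
If $\delta\le\frac14$, then any $(\mu,\delta)$-cascade $Q$ admits a map $f$ into a $\CAT(0)$ polyhedron such that
\[\tfrac{\sqrt2}{\mu}\cdot|x-y|\le|f(x)-f(y)|\le(1+3\cdot\delta)\cdot|x-y|.\]
\end{thm}

\parit{Proof.}
Set $L=1+3\cdot\delta$.
By induction, we have the required maps $f_i\colon Q_i\to X_i$.
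Choose $q_i\in Q_i$, and extend $f_i$ to $Q$ by the constant value $f_i(q_i)$.

For $i\ne j$, let $M_{ij}$ be the maximal distance between a point of $Q_i$ and a point of $Q_j$.
The numbers $a_{ij}=\max\{r,\frac{\sqrt2}\mu\cdot M_{ij}\}$ define a narrow metric on $\{1,\dots,k\}$.
By \ref{prop:narrow}, there is a map $f_0\colon Q\to X_0$ into a $\CAT(0)$ polyhedron that is constant on each part and puts $Q_i$ at distance $a_{ij}$ from $Q_j$.
Consider the map
\[f=(f_0,f_1,\dots,f_k)\colon Q\to X_0\times X_1\times\dots\times X_k.\]

If $x,y\in Q_i$, then $|f(x)-f(y)|=|f_i(x)-f_i(y)|$.
Suppose $x\in Q_i$, $y\in Q_j$, and $i\ne j$.
Then
\[\tfrac{\sqrt2}\mu\cdot|x-y|\le a_{ij}\le M_{ij}\le(1+2\cdot\delta)\cdot|x-y|,\]
which gives the lower bound.
Only $f_0$, $f_i$, and $f_j$ can take different values at $x$ and $y$.
Since $L^2\cdot\delta\le1$, we get
\[|f(x)-f(y)|^2\le\bigl((1+2\cdot\delta)^2+2\cdot L^2\cdot\delta^2\bigr)\cdot|x-y|^2\le L^2\cdot|x-y|^2.\]
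\qeds

\section{Dichotomy}

Fix $\lambda\ge\sqrt2$.
Given $t>0$, call a pair of distinct points \emph{short} if their distance is at most $t$, and \emph{long} if it exceeds $\lambda\cdot t$.
A set is \emph{$t$-pure} if it has no short pairs or has no long pairs.
Any set with at most two points is $t$-pure.

Let $0<\beta\le1$.
We say that a finite metric space $P$ has the \emph{$(\lambda,\beta)$-dichotomy} if, for every $t>0$, any subset $U\subset P$ contains a $t$-pure subset with at least $|U|^\beta$ points.

A \emph{$\lambda$-square} is a quadruple $x,x',y,y'$ such that, for some $t$, the pairs $xx'$ and $yy'$ are long, and the remaining four pairs are short.

\begin{thm}{Lemma}\label{lem:squares}
A finite metric space without $\lambda$-squares has the $(\lambda,\frac17)$-dichotomy.
\end{thm}

\parit{Proof.}
Fix $t>0$ and a set $U$ with $k\ge2$ points.
Let $m\ge2$ be the maximal size of a $t$-pure subset of $U$.
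It is sufficient to show that $k\le8\cdot m^4$, since $8\cdot m^4\le m^7$.
We can assume that $k\ge4\cdot m^2$.

Recall Tur\'an's theorem: a graph with $v$ vertices and no independent set of size $m+1$ has average degree at least $\frac vm-1$.
It applies to the graphs of short pairs and of long pairs on any subset of $U$.

Let $d_y$ be the number of short pairs in $U$ that contain $y$, and let $d$ be the average of $d_y$.
Then
\[d\ge\tfrac km-1\ge\tfrac k{2\cdot m}\ge2\cdot m.\]
Denote by $N$ the number of ordered triples $(y,x,x')$ in $U$ such that $yx$ and $yx'$ are short, and $xx'$ is long.
Applying Tur\'an's theorem to the long pairs among the $d_y$ neighbors of $y$, and then using convexity, we get
\[N\ge\sum_yd_y\cdot\bigl(\tfrac{d_y}m-1\bigr)\ge k\cdot d\cdot\bigl(\tfrac dm-1\bigr)\ge\frac{k\cdot d^2}{2\cdot m}\ge\frac{k^3}{8\cdot m^3}.\]

Now fix a long pair $xx'$.
Since there are no $\lambda$-squares, the points $y$ that complete it to such a triple form a set without long pairs.
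Hence $N\le k^2\cdot m$, and the required inequality follows.
\qeds

Let us define the \emph{spread} of a finite metric space as the ratio of its largest and smallest positive distances; a one-point space has spread 1.

\begin{thm}{Observation}\label{obs:bisection}
Suppose $P$ has the $(\lambda,\beta)$-dichotomy, $A\ge1$, and a subset $U\subset P$ has spread at most $A\cdot\lambda$.
Then, for every integer $j\ge0$, the set $U$ contains a subset with at least $|U|^{\beta^j}$ points and spread at most $A^{1/2^j}\cdot\lambda$.
\end{thm}

Indeed, assume that the distances in $U$ lie in $[r,A\cdot\lambda\cdot r]$, and set $t=\sqrt A\cdot r$.
Then any $t$-pure subset has spread at most $\sqrt A\cdot\lambda$.
It remains to repeat this step $j$ times.

\section{Large cascades}

Recall that an \emph{ultrametric} is a metric $\rho$ such that $\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$.
We will use the following case of the metric Ramsey theorem \cite{BLMN,MN}.

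\begin{thm}{Theorem}\label{thm:ultra}
There is a constant $A\ge2$ such that any $n$-point metric space contains a subset $P'$ with at least $\sqrt n$ points that admits an ultrametric $\rho$ with
\[\rho(x,y)\le|x-y|\le A\cdot\rho(x,y).\]
\end{thm}

Rounding $\rho$ down and doubling $A$, we can assume that its positive values are integer powers of 2.
From now on, $A$ denotes the resulting constant.

Suppose $U\subset P'$ has $\rho$-diameter $r>0$.
Then $\rho(x,y)<r$ is an equivalence relation on $U$ with at least two classes; let us call them the \emph{branches} of $U$.

The next two lemmas are versions of statements in \cite{BLMN}; we include the proofs for completeness.

\begin{thm}{Lemma}\label{lem:sparse}
For any integer $s\ge1$, there is a subset $P''\subset P'$ with at least $|P'|^{1/s}$ points such that the numbers $\log_2\rho(x,y)$ for distinct $x,y\in P''$ are all congruent modulo $s$.
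\end{thm}

\parit{Proof.}
Given a residue $i$ modulo $s$, let $m_i(U)$ be the maximal size of a subset of $U$ in which all these numbers are congruent to $i$.
Let us show by induction that $\prod_im_i(U)\ge|U|$ for any nonempty $U\subset P'$; this implies the lemma.

For one-point sets it is evident.
Suppose $U$ has $\rho$-diameter $2^j$ and branches $U_1,\dots,U_k$.
Then $m_j(U)\ge\sum_lm_j(U_l)$, and $m_i(U)\ge m_i(U_l)$ for all $i$ and $l$.
Hence
\[\prod_im_i(U)\ge\sum_l\prod_im_i(U_l)\ge\sum_l|U_l|=|U|.\]
\qeds

\begin{thm}{Lemma}\label{lem:weights}
Let $0<\sigma\le1$ and $\tau=\sigma/4$.
Suppose that some nonempty subsets of $\{1,\dots,k\}$ are declared good, and any nonempty subset $I$ contains a good subset with at least $|I|^\sigma$ elements.
Then, for any positive $w_1,\dots,w_k$, there is a good subset $S$ such that
\[\sum_{i\in S}w_i^\tau\ge(w_1+\dots+w_k)^\tau.\]
\end{thm}

\parit{Proof.}
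Note that all subsets with one or two elements are good.
We can assume that $k\ge2$, $w_1\ge\dots\ge w_k$, and $\sum w_i=1$.
Set $u=1-w_1$, so $0<u<1$.

Suppose there is no such $S$.
Testing a large good subset of $\{1,\dots,i\}$, we get $i^\sigma\cdot w_i^\tau<1$; that is, $w_i<i^{-4}$.
Testing $\{1,2\}$, we get $w_2^\tau<1-w_1^\tau\le u$; hence $w_i<u^4$ for $i\ge2$.
Taking the geometric mean of these two bounds, we arrive at a contradiction:
\[u=\sum_{i\ge2}w_i<u^2\cdot\sum_{i\ge2}i^{-2}<u.\]
\qeds

\begin{thm}{Proposition}\label{prop:key}
Let $0<\delta\le\frac1{10}$, and let $j$ and $s$ be the least positive integers such that
\[A^{1/2^j}\le1+\delta\qquad\text{and}\qquad A\cdot2^{-s}\le\delta.\]
Then any $n$-point space $P$ with the $(\lambda,\beta)$-dichotomy contains a $((1+7\cdot\delta)\cdot\lambda,\,2\cdot\delta)$-cascade with at least $n^\theta$ points, where $\theta=\beta^j/(8\cdot s)$.
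\end{thm}

\parit{Proof.}
Choose $P''\subset P'\subset P$ by \ref{thm:ultra} and \ref{lem:sparse}, so $|P''|\ge n^{1/(2\cdot s)}$.
Set $\tau=\beta^j/4$.
It is sufficient to show that any nonempty $U\subset P''$ contains a cascade with the given parameters and at least $|U|^\tau$ points.

We use induction on $|U|$; the case $|U|=1$ is trivial.
Suppose $U$ has $\rho$-diameter $r>0$ and branches $U_1,\dots,U_k$.
By the choice of $P''$, each branch has $\rho$-diameter at most $2^{-s}\cdot r$.
So in the original metric its diameter is at most $\delta\cdot r$.

Choose a point $u_i$ in each $U_i$.
The distances between these points lie in $[r,A\cdot r]$.
Declare a set of indices good if the corresponding set of points has spread at most $(1+\delta)\cdot\lambda$.
By \ref{obs:bisection}, we can apply \ref{lem:weights} with $\sigma=\beta^j$ and $w_i=|U_i|$.
We get a good set $S$ such that $\sum_{i\in S}|U_i|^\tau\ge|U|^\tau$; in particular, $|S|\ge2$.

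By the induction hypothesis, each $U_i$ contains a cascade $Q_i$ with at least $|U_i|^\tau$ points.
The set $Q=\bigcup_{i\in S}Q_i$ has the required size; let us check that it is a cascade.

Let $r'\ge r$ be the smallest distance between the points $u_i$ with $i\in S$, and set $r''=(1-2\cdot\delta)\cdot r'$.
The distances between points of different parts of $Q$ are at least $r''$ and at most
\[(1+\delta)\cdot\lambda\cdot r'+2\cdot\delta\cdot r\le(1+3\cdot\delta)\cdot\lambda\cdot r'\le(1+7\cdot\delta)\cdot\lambda\cdot r''.\]
Each part has diameter at most $\delta\cdot r\le2\cdot\delta\cdot r''$.
\qeds

\section{Proof assembling}

Any four points in a length $\CAT(0)$ space satisfy the \emph{quadrilateral inequality}
\begin{equation}\label{eq:quad}
|x-x'|^2+|y-y'|^2\le|x-y|^2+|y-x'|^2+|x'-y'|^2+|y'-x|^2;
\end{equation}
see, for example, \cite[Section~2]{LP26}.

\parit{Proof of the main theorem.}
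Set $\lambda=\sqrt2\cdot D$.
By \eqref{eq:quad}, a $\lambda$-square cannot be embedded into a length $\CAT(0)$ space with distortion at most $D$.
So $P$ has no $\lambda$-squares; this is the only property of $P$ that we use.

By \ref{lem:squares}, $P$ has the $(\lambda,\frac17)$-dichotomy.
Apply \ref{prop:key} with $\delta=\eps/20$.
By \ref{lem:cascade}, the obtained cascade embeds into a $\CAT(0)$ polyhedron with distortion at most
\[(1+6\cdot\delta)\cdot(1+7\cdot\delta)\cdot\tfrac\lambda{\sqrt2}\le(1+\eps)\cdot D.\]

Finally, $2^j=O(1/\eps)$ and $s=O(\ln(2/\eps))$.
Since $\log_27<3$, we have $7^{-j}/(8\cdot s)\ge c\cdot\eps^3$ for an absolute constant $c>0$.
\qeds

The examples come from the following standard property of random graphs.

\begin{thm}{Observation}\label{obs:random}
For any graph $H$ there is a constant $C$ such that, for every $n\ge2$, there is a graph $G$ with $n$ vertices in which any set of at least $C\cdot\ln n$ vertices contains an induced copy of $H$.
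\end{thm}

\parit{Proof.}
We can assume that $H$ has $h\ge2$ vertices.
In a set with $m\ge h$ elements, choose a maximal family of $h$-element subsets, any two of which share at most one element.
It has at least
\[\binom mh\Big/\left(\binom h2\cdot\binom{m-2}{h-2}\right)\ge\frac{m^2}{h^4}\]
members.
Choose the edges of $G$ independently with probability $\frac12$.
Then the members of the family induce copies of $H$ independently, each with probability at least $2^{-h^2}$.
So the expected number of $m$-element sets without an induced copy of $H$ is at most $n^m\cdot\exp(-m^2\cdot h^{-4}\cdot2^{-h^2})$.
It is less than 1 for $m=\lceil C\cdot\ln n\rceil$ if $C$ is large.
\qeds

Given $1<\lambda\le2$, denote by $G_\lambda$ the vertex set of $G$ with distance 1 between adjacent vertices and distance $\lambda$ between the other pairs.

\begin{thm}{Proposition}\label{prop:sharp}
There is a constant $C$ such that, for any $1<D\le\sqrt2$ and $n\ge2$, there is an $n$-point space with the following properties.
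It embeds into a $\CAT(0)$ polyhedron with distortion at most $D$, but none of its subsets with at least $C\cdot\ln n$ points embeds into a length $\CAT(0)$ space with smaller distortion.
\end{thm}

\parit{Proof.}
Apply \ref{obs:random} to the 4-cycle, and take $G_\lambda$ with $\lambda=\sqrt2\cdot D$.
The space $G_{\sqrt2}$ is narrow, so the first statement follows from \ref{prop:narrow}.
Any large subset contains a quadrangle with sides 1 and diagonals $\lambda$; so the second statement follows from \eqref{eq:quad}.
\qeds

\parit{Proof of \ref{cor:phase}.}
By the triangle inequality, a metric space has no 2-squares.
Therefore the proof of the main theorem with $D=\sqrt2$ applies to all finite metric spaces, and the second statement follows.

The upper bound in the first statement follows from \ref{prop:sharp} with $D=\sqrt2$.
The lower bound holds already for Hilbert space: by \cite{BFM}, for any $D>1$ an $n$-point metric space has at least $c(D)\cdot\ln n$ points that embed into it with distortion at most $D$.
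\qeds

\section{Typical spaces}

Set $N=\binom n2$.
The set $K_n$ is convex, since the class of length $\CAT(0)$ spaces is closed under rescalings and products.
It is invariant under relabelings of the points, and by \ref{prop:narrow} it contains the cube $[\frac12,1]^N$.

Let $T=(T_{ij})$ be uniformly distributed in $K_n$.
We write $h$ for the differential entropy, with natural logarithms; see \cite{CT} for its basic properties.
Note that
\begin{equation}\label{eq:volume}
h(T)=\ln\operatorname{vol}K_n\ge-N\cdot\ln2.
\end{equation}
All marginals of $T$ have bounded densities, so their entropies are finite.

A random variable $\xi\in[0,1]$ has $h(\xi)\le0$.
Moreover, if it lies in an interval of length $\ell$ with probability $1-u$, then
\begin{equation}\label{eq:interval}
h(\xi)\le(1-u)\cdot\ln\ell-u\cdot\ln u-(1-u)\cdot\ln(1-u).
\end{equation}

Denote by $F$ the distribution function of $T_{12}$.
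Further, we assume that $n$ is large; all implicit constants are absolute.

\begin{thm}{Lemma}\label{lem:entropy}
If $q=n^{-1/56}$, then $F(\frac12-2\cdot q)=O(q)$.
\end{thm}

\parit{Proof.}
For $2\le m\le n$, let $h_m$ be the conditional entropy of $T_{12}$ given all the other entries with both indices in $\{1,\dots,m\}$.
Then $0\ge h_2\ge h_3\ge\dots$

Order the pairs $i<j$ first by $j$ and then by $i$.
The pair $ij$ is preceded by all the other pairs in $\{1,\dots,i,j\}$.
By the chain rule and symmetry,
\[h(T)\le\sum_{i<j}h_{i+1}\le(N-m\cdot n)\cdot h_m.\]
Together with \eqref{eq:volume}, it gives
\begin{equation}\label{eq:hm}
h_m\ge-\ln2-O(n^{-1/2})\qquad\text{for}\quad m\le3\cdot\sqrt n.
\end{equation}
In particular, these values lie in $[-1,0]$.
So we can fix an even $m\le2\cdot\lceil\sqrt n\,\rceil$ such that $h_m-h_{m+2}\le n^{-1/2}$.

Let $e$ run over the six pairs in $\{1,2,3,4\}$.
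Denote by $Z$ the collection of all entries with both indices in $\{1,\dots,m+2\}$, except for the six entries $T_e$.
Since $Z$ includes all entries other than $T_e$ with both indices in $e\cup\{5,\dots,m+2\}$, we have $h(T_e\mid Z)\le h_m$.
The entropy of $T_e$ given $Z$ and any of the other five entries is at least $h_{m+2}$.
Therefore
\[\sum_eh(T_e\mid Z)-h\bigl((T_e)_e\mid Z\bigr)\le6\cdot n^{-1/2}.\]

Let $\nu_z$ be the conditional law of $(T_e)_e$ given $Z=z$, and let $\pi_z$ be the product of its six marginals.
The left-hand side above is the expected relative entropy of $\nu_Z$ with respect to $\pi_Z$.
Since $\nu_z(K_4)=1$, this relative entropy is at least $-\ln\pi_z(K_4)\ge1-\pi_z(K_4)$.

Set $p=q^4=n^{-1/14}$.
Call $z$ \emph{regular} if $1-\pi_z(K_4)<p^6$.
By Markov's inequality, $Z$ is regular with probability at least $1-6\cdot p$.

Let $a_e<b_e$ be the $p$-quantile and the $(1-p)$-quantile of $T_e$ given $Z=z$.
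If $z$ is regular, then
\[b_{13}+b_{24}\le a_{12}+a_{23}+a_{34}+a_{14};\]
otherwise \eqref{eq:quad} would fail on a set of $\pi_z$-measure at least $p^6$.
Adding this inequality and its two relabelings, we get $\sum b_e\le2\cdot\sum a_e$.
Set $\ell_e=2\cdot(b_e-a_e)$; then $\sum\ell_e\le\sum b_e$.
Since $\ln\ell\le(\ell-1)-\frac14\cdot(\ell-1)^2$ for $0<\ell\le2$, we obtain
\[\sum_e\ln\ell_e\le-\Delta(z),\quad\text{where}\quad\Delta(z)=\sum_e\bigl((1-b_e)+\tfrac14\cdot(\ell_e-1)^2\bigr)\ge0.\]
Apply \eqref{eq:interval} to the intervals $[a_e,b_e]$, with $u=2\cdot p$.
For regular $z$ we get
\[\sum_eh(T_e\mid Z=z)\le-6\cdot\ln2-(1-2\cdot p)\cdot\Delta(z)+O(p\cdot\ln\tfrac1p).\]
For the other values of $z$ this sum is at most 0; for them we set $\Delta(z)=0$.

By \eqref{eq:hm}, the expectation of the sum is at least $6\cdot h_{m+2}\ge-6\cdot\ln2-O(n^{-1/2})$.
It follows that
\[\EE\,\Delta(Z)=O(p\cdot\ln\tfrac1p)=O(q^3).\]
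So, with probability $1-O(q)$, the value of $Z$ is regular and $\Delta(Z)\le q^2$.
In this case
\[a_{12}=b_{12}-\tfrac12\cdot\ell_{12}\ge(1-q^2)-(\tfrac12+q)\ge\tfrac12-2\cdot q.\]
Hence $F(\frac12-2\cdot q)\le p+O(q)=O(q)$.
\qeds

\parit{Proof of \ref{thm:typical}.}
Set $x_0=\frac12+q^{1/3}$ and $x_1=\frac12-2\cdot q$.
Note that $F(x_0)\ge q^{1/2}$.
Otherwise \eqref{eq:interval}, applied to $[x_0,1]$, would give
\[h(T_{12})\le-\ln2-2\cdot q^{1/3}+O(q^{1/2}\cdot\ln\tfrac1q)<-\ln2.\]
This contradicts \eqref{eq:volume}, since $h(T)\le N\cdot h(T_{12})$.

By \ref{lem:entropy}, we get $F(x_1)\le q^{1/3}\cdot F(x_0)$.
Since $K_n$ is convex, the function $F$ is log-concave by Pr\'ekopa's theorem \cite{Prekopa}.
Therefore
\[F\bigl(x_0-k\cdot(x_0-x_1)\bigr)\le q^{k/3}\]
for any $k\ge1$.
For $k=504$ the right-hand side equals $n^{-3}$.
It follows that, with probability at least $1-\frac1n$, all entries of $T$ are at least $\frac12-O(n^{-1/168})$.

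Replace each $T_{ij}$ by $\max\{T_{ij},\frac12\}$.
The distances change by a factor of at most $1+O(n^{-1/168})$, and the new space is narrow.
It remains to apply \ref{prop:narrow}.
\qeds

\section{Remarks}

\parbf{Nonnegative curvature.}
Complete length spaces with nonnegative curvature in the sense of Alexandrov (briefly $\CBB(0)$) satisfy the \emph{Lang--Schroeder--Sturm inequalities}
\[\sum_{i,j}w_i\cdot w_j\cdot\bigl(|p-x_i|^2+|p-x_j|^2-|x_i-x_j|^2\bigr)\ge0\qquad\text{for}\quad w_i\ge0.\]
These inequalities characterize their 5-point subsets \cite{LP24}, but not their 6-point subsets \cite{AKP}.

\begin{thm}{Theorem}\label{thm:cbb}
For any $\eps>0$ there is $\theta>0$ such that any $n$-point space that satisfies the Lang--Schroeder--Sturm inequalities has at least $n^\theta$ points that embed into a complete length $\CBB(0)$ space with distortion at most $1+\eps$.

Moreover, \ref{cor:phase} remains true for embeddings into complete length $\CBB(0)$ spaces.
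\end{thm}

\parit{Proof.}
Alexandr Andoni, Assaf Naor, and Ofer Neiman \cite{ANN} proved that the square root of any finite metric embeds with distortion arbitrarily close to 1 into the quadratic Wasserstein space over $\RR^3$, which is $\CBB(0)$.
The square of a narrow metric is a metric.
So, passing to an ultralimit, we get \ref{prop:narrow} for complete length $\CBB(0)$ spaces.
The proof of \ref{lem:cascade} uses only \ref{prop:narrow} and products; hence it holds for these spaces as well.

Now suppose $P$ satisfies the inequalities.
Choose an integer $k\ge2$, and set $\lambda=\sqrt{2\cdot k/(k-1)}$.
Taking $w_1=\dots=w_k=1$, we see that a closed ball of radius $t$ in $P$ cannot contain $k$ points such that all their pairs are long.

Let $U\subset P$ have at least two points, and let $m\ge2$ be the maximal size of its $t$-pure subset.
The closed $t$-balls centered at a maximal subset without short pairs cover $U$; so one of them contains at least $|U|/m$ points of $U$.
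On these points, the graph of long pairs has no clique of size $k$ and no independent set of size $m+1$.
By the Erd\H{o}s--Szekeres bound on Ramsey numbers,
\[|U|\le m\cdot\tbinom{m+k-1}{k-1}\le m\cdot(m+1)^{k-1}\le m^{2\cdot k}.\]
That is, $P$ has the $(\lambda,\frac1{2\cdot k})$-dichotomy.
Since $\lambda\to\sqrt2$ as $k\to\infty$, the first statement follows from \ref{prop:key} and \ref{lem:cascade}.

The lower bounds in \ref{cor:phase} are proved as before.
For the upper bound, apply \ref{obs:random} to the star with $k$ leaves, and take $G_2$.
By the same inequality, any subset of $G_2$ that contains an induced star requires distortion at least $2/\lambda$, which tends to $\sqrt2$.
\qeds

\parbf{Euclidean spaces.}
Fix $k$.
If $\lambda>1$ is close to 1, then every $k$-point subset of any space $G_\lambda$ is Euclidean.
Apply \ref{obs:random} to the complete bipartite graph $K_{m,m}$.
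The Euclidean inequality
\[\sum_{i,j}|x_i-x_j|^2+\sum_{i,j}|y_i-y_j|^2\le2\cdot\sum_{i,j}|x_i-y_j|^2\]
shows that all subsets of $G_\lambda$ with at least $C\cdot\ln n$ points have Euclidean distortion at least $\lambda\cdot\sqrt{1-1/m}$.
For large $m$ this exceeds 1.
So the Euclidean version of the main theorem fails even if all $k$-point subsets are assumed to be Euclidean.

\parbf{Exact embeddings.}
The main theorem and \ref{thm:typical} are approximate, and the method does not reach the exact problems, such as the conjecture on compact ambient spaces \cite[10.3]{LP26}.
It also leaves the following two questions open.

\begin{thm}{Question}
What is the best exponent in the main theorem for $D=1$?
Does it tend to zero as $\eps\to0$?
\end{thm}

\begin{thm}{Question}
Consider the probability that a random table in $K_n$ admits a distance-preserving realization in a length $\CAT(0)$ space.
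Is it bounded away from zero as $n\to\infty$?
\end{thm}

\end{document}
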